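\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\A}{\mathbb A}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\ve}{\varepsilon}
\newcommand{\xs}{\mathsf s}\newcommand{\xt}{\mathsf t}\newcommand{\xp}{\mathsf p}
\newcommand{\xh}{\mathsf h}\newcommand{\xo}{\mathsf o}
\newcommand{\xu}{\mathsf u}\newcommand{\xv}{\mathsf v}

\title[Evenly split representations]{Evenly split representations by sums of\\ quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E25; Secondary 11D85, 11F27, 11F37}

\begin{document}

\begin{abstract}
Z.-W. Sun proved that the square is even in exactly half of the representations of $n$ as a square plus two triangular numbers, unless $n$ is twice a triangular number. We find all parity laws of this kind for sums of two or more arbitrary quadratic polynomials. Apart from those due to a trivial symmetry, there are exactly $31$. In every other case, and for every modulus with an odd prime factor, the representations split unevenly for $\gg X^{1-\ve}$ integers $n\le X$. For mixed sums of squares and triangular numbers we treat characters of every order.
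\end{abstract}
\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\ldots\}$, and put $t_x=x(x+1)/2$ for $x\in\Z$. Two classical consequences of the three-square theorem are that every $n\in\N$ has the form $x^2+y^2+t_z$ and also the form $x^2+t_y+t_z$. In 2007 Z.-W. Sun \cite[Theorem 1(i),(ii)]{S} refined them as follows.

\begin{thmA}
{\rm (i)} If $n/2$ is not a triangular number, then $x$ is even in exactly half of the solutions of $x^2+t_y+t_z=n$. Consequently every $n\in\N$ has such a representation with $x$ even.

{\rm (ii)} If $n$ is not a triangular number, then $x+y$ is even in exactly half of the solutions of $x^2+y^2+t_z=n$.
\end{thmA}

The third part of Sun's theorem concerns the excluded $n$; it was completed by B.-K. Oh and Sun \cite{OS}. The integers represented by other mixed sums are studied in \cite{GPS} and \cite{KS}.

Theorem A holds because certain products of three theta functions have very few nonzero coefficients. K. Ono and S. Robins \cite{OR} investigated modular forms with this property, and R. J. Lemke Oliver \cite{LO} classified the eta-quotients that are theta functions. For general quadratic polynomials the relevant products are not eta-quotients. In this paper we determine all sums for which an analogue of Theorem A holds, with no assumption on the shape of the exceptional set.

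Let $k\ge2$ and
\[
F(x)=f_1(x_1)+\cdots+f_k(x_k),\qquad f_i(x)=A_ix(x+2\beta_i),\quad A_i>0,\quad 0\le\beta_i\le\tfrac12,
\]
where each $f_i$ is integer-valued. Any integer-valued quadratic polynomial with positive leading coefficient takes this shape after a substitution $x\mapsto\pm x+c$ and the subtraction of a constant. We may assume that the values of $F$ have no common prime factor.

Let $\Lambda(x)=\lambda_1x_1+\cdots+\lambda_kx_k$ with $\lambda_i\in\Z$, and let $m\ge2$. Call $n\in\N$ \emph{balanced} if $\Lambda(x)$ falls equally often into each residue class mod $m$ as $x\in\Z^k$ runs over the solutions of $F(x)=n$. Let $N(X)$ be the number of $n\le X$ that are not balanced.

When $m=2$, the unbalanced $n$ are the exponents occurring in
\[
\Theta(q)=\sum_{x\in\Z^k}(-1)^{\Lambda(x)}q^{F(x)}.
\]
We then record $\Lambda$ by starring the terms $f_i$ with $\lambda_i$ odd. We abbreviate
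\begin{gather*}
\xs=x^2,\qquad \xt=t_x,\qquad \xp=x(3x+1)/2,\qquad \xh=x(2x+1),\\
\xo=x(3x+2),\qquad \xu=x(4x+1),\qquad \xv=x(4x+3).
\end{gather*}
Thus Theorem A concerns $\xs^*+\xt+\xt$ and $\xs^*+\xs^*+\xt$. Each triangular number is taken twice by $\xt$ and once by $\xh$, so we do not distinguish between an \emph{unstarred} $\xt$ and an \emph{unstarred} $\xh$.

Put $E(q)=\prod_{n\ge1}(1-q^n)$ and $E_n=E(q^n)$. We need the following identities of Jacobi, Ramanujan and Gordon (see \cite[\S1.3]{B} and \cite{G}):
\begin{gather*}
J(q):=E_1^3=\sum_{j\ge0}(-1)^j(2j+1)q^{t_j},\\
G(q):=\frac{E_2^5}{E_1^2}=\sum_{j\in\Z}(-1)^j(3j+1)q^{j(3j+2)},\qquad
H(q):=\frac{E_1^5}{E_2^2}=\sum_{j\in\Z}(6j+1)q^{j(3j+1)/2}.
\end{gather*}
Throughout, $\ve>0$ is arbitrary, and implied constants may depend on $\ve$ and on the series considered. Here is our main result.

\begin{theorem}
{\rm (i)} If $m$ has an odd prime factor, then $N(X)\gg X^{1-\ve}$.

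{\rm (ii)} Let $m=2$. If some starred term is a multiple of $\xt$, then every $n$ is balanced. If $F$ is, up to order, one of the $31$ starred sums in Table $1$, then $\Theta$ is a positive multiple of the series listed there, and so $N(X)\asymp\sqrt X$.

{\rm (iii)} In all other cases with $m=2$ we have $N(X)\gg X^{1-\ve}$.
\end{theorem}

\begin{table}[ht]
\caption{The $31$ sums. The last column is explained before Theorem 2.}
\small
$\begin{array}{r|l|l|l}
 & F & \Theta & P\\ \hline
1& 2\xp^*+\xt+\xt & G(q)& E\,\Phi_{-2}\,\Phi_{-2}\\
2& 4\xp^*+4\xp^*+\xs & G(q)& E\,E\,\Phi_2\\
3& \xp^*+\xp^*+\xp^* & J(q)& E\,E\,E\\
4& \xs^*+\xt+\xt & J(q^2)& \Psi_1\,\Phi_{-2}\,\Phi_{-2}\\
5& \xh^*+\xs+\xs & J(-q)& \Psi_{-1}\,\Phi_2\,\Phi_2\\
6& \xo^*+\xp+3\xt & J(q^6)& \Psi_{-2}\,\Phi_1\,\Phi_{-2}\\
7& \xs^*+\xs^*+\xt & J(q)& \Psi_1\,\Psi_1\,\Phi_{-2}\\
8& 3\xs^*+\xo^*+\xp & J(q^3)& \Psi_1\,\Psi_{-2}\,\Phi_1\\
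9& \xh^*+\xh^*+\xs & J(q^2)& \Psi_{-1}\,\Psi_{-1}\,\Phi_2\\ \hline
10& 4\xp^*+\xh^*+\xp^* & G(-q)& E\,\Psi_{-1}\,E[4]\\
11& 2\xp^*+\xt+\xp^* & J(q^2)& E\,\Phi_{-2}\,E[2]\\
12& 4\xp^*+4\xp^*+\xs^* & G(-q)& E\,E\,\Psi_1[2]\\
13& \xs^*+\xs^*+\xp^* & H(q)& \Psi_1\,\Psi_1\,E[2]\\
14& \xh^*+\xh^*+2\xp^* & G(-q)& \Psi_{-1}\,\Psi_{-1}\,E[2]\\
15& 2\xs^*+\xs+\xt & J(-q)& \Psi_1\,\Phi_2\,\Phi_{-2}[2]\\
16& \xh^*+2\xt+\xt & J(q^4)& \Psi_{-1}\,\Phi_{-2}\,\Phi_{-2}[2]\\ \hline
17& \xs+\xp^*+\xp^* & H(q^2)& \Phi_2\,E[4]\,E[4]\\
18& 2\xt+\xp^*+\xp^* & G(-q)& \Phi_{-2}\,E[4]\,E[4]\\
19& 2\xs+\xt+\xp^* & H(q^4)& \Phi_2\,\Phi_{-2}[4]\,E[8]\\
20& 4\xt+\xt+\xp^* & G(-q^2)& \Phi_{-2}\,\Phi_{-2}[4]\,E[8]\\ \hline
21& \xs+2\xt+2\xp^* & G(q)& \Phi_2\,\Phi_{-2}\,E[2]\\
22& 8\xp^*+4\xs^*+\xs & G(q)& E\,\Psi_1\,\Phi_2[2]\\
23& 2\xp^*+\xs^*+\xp^* & J(q)& E\,\Psi_1\,E[2]\\
24& \xs+2\xt+\xs^* & J(q^2)& \Phi_2\,\Phi_{-2}\,\Psi_1[2]\\
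25& 2\xs^*+\xh^*+\xt & J(q^2)& \Psi_1\,\Psi_{-1}\,\Phi_{-2}[2]\\
26& 2\xp+\xo+\xo^* & J(q^6)& \Phi_1\,\Phi_{-1}\,\Psi_{-2}[2]\\
27& 2\xs^*+\xh^*+\xs^* & J(q)& \Psi_1\,\Psi_{-1}\,\Psi_1[2]\\
28& 8\xp^*+4\xs^*+\xs^* & G(-q)& E\,\Psi_1\,\Psi_1[4]\\
29& \xs+2\xp^*+\xs^* & H(q^2)& \Phi_2\,E[2]\,\Psi_1[2]\\
30& 2\xt+2\xp^*+\xs^* & G(-q)& \Phi_{-2}\,E[2]\,\Psi_1[2]\\
31& \xu+\xv+\xp^* & G(-q^2)& \Phi_{\sqrt2}\,\Phi_{-\sqrt2}\,E[16]
\end{array}$
\end{table}

\begin{remark}
Rows 4 and 7 are Theorem A. Part (ii) follows from classical identities by Sun's method; the substance of Theorem 1 lies in (i) and (iii).

Each row shows that a represented $n$ outside one quadratic sequence is represented with both parities. For instance, writing $8n+1=a^2+b^2+2c^2$ with $a$ odd forces $4\mid b$ and $2\mid c$, so $n=2x^2+y^2+t_z$ is always solvable. Row 15 then gives the theorem of Jones and Pall \cite{JP} that $8x^2+y^2+t_z$ represents all of $\N$.
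\end{remark}

For mixed sums of squares and triangular numbers we can replace the sign $(-1)^{\Lambda(x)}$ by any character of finite order. Given a root of unity $\zeta$, put $c=\zeta+\zeta^{-1}$ and $d=c-1$, and define
\begin{align*}
\Phi_c(q)&=\sum_{x\in\Z}\zeta^xq^{x^2}=1+cq+(c^2-2)q^4+(c^3-3c)q^9+\cdots,\\
\Psi_d(q)&=\frac1{1+\zeta^{-1}}\sum_{x\in\Z}\zeta^xq^{t_x}=\sum_{n\ge0}d_nq^{t_n}\qquad(\zeta\ne-1).
\end{align*}
Here $d_0=1$, $d_1=d$ and $d_{n+1}=(d+1)d_n-d_{n-1}$, so $d_2=d^2+d-1$. We write $\Phi_c[r]$ for $\Phi_c(q^r)$, and similarly for $\Psi_d$ and $E$, omitting $[1]$. Note that $\Phi_0=\Phi_{-2}[4]$ and $\Psi_0=E[3]$.

For rational $r>0$, a \emph{block of step $r$} is one of the series
\[
\Phi_c[r]\ \ (c\ne0),\qquad E[r],\qquad \Psi_d[r]\ \ (d\ne0).
\]
The generating function of a mixed sum, twisted by a character of finite order, is a constant times a product of blocks.

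\begin{theorem}
Let $P$ be a product of $k\ge2$ blocks. If, up to order and a common factor of the steps, these blocks form a triple in the last column of Table $1$, then $P$ has $O(\sqrt X)$ nonzero terms with exponent at most $X$. Otherwise it has $\gg X^{1-\ve}$ such terms.
\end{theorem}

In Section 2 we prove Theorem 1, using Theorem 2 for part (iii). Theorem 2 is proved in Section 3. In Section 4 we discuss what remains open.

\section{Proof of Theorem 1}

Write $e(z)=e^{2\pi iz}$ and $q^a=e(a\tau)$ with $\operatorname{Im}\tau>0$. Let $e_p$ be the character of $\Q_p/\Z_p$ that agrees with $e$ on $\Z[1/p]$.

For squarefree $t\ge1$, let $U_t$ be the span of the series $\sum_{n\in\Z}\psi(n)nq^{tw^2n^2}$ with $\psi$ periodic and $w\in\Q^\times$. Put $U=\bigoplus_tU_t$. These unary theta series are cusp forms of weight $3/2$. By Poisson summation each $U_t$ is stable under the weight $3/2$ action of $\mathrm{SL}_2(\Z)$. Also $U$ is stable under $\tau\mapsto a\tau$ for rational $a>0$.

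Lemmas 1 and 2 concern a series
\begin{equation}\label{theta}
\theta=\sum_{y\in\Q^k}\phi(y)q^{Q(y)}=\sum_na(n)q^n,\qquad \phi=\prod_p\phi_p.
\end{equation}
Here $Q$ is a positive definite diagonal form over $\Q$. Each $\phi_p$ is a locally constant function of compact support on $\Q_p^k$, equal to the characteristic function of $\Z_p^k$ for almost all $p$. The first lemma follows from a standard moment argument (cf. \cite{Da}, \cite{DS}).

\begin{lemma}
Let $k\ge2$ and $\theta\ne0$. Unless $k=3$ and $\theta\in U$, we have $a(n)\ne0$ for $\gg X^{1-\ve}$ values $n\le X$.
\end{lemma}

\begin{proof}
After rescaling $\tau$, the series $\theta$ is a modular form of weight $\kappa=k/2$ on some $\Gamma_1(M)$ with $4\mid M$. The divisor bound for binary forms gives $a(n)\ll n^{\kappa-1+\ve}$.

Suppose that $\theta$ is not a cusp form. Then there is $s\in\Q$ with $|\theta(s+x+iy)|\gg y^{-\kappa}$ for $|x|\le y$ and small $y$. By Parseval's identity, $\sum_n|a(n)|^2e^{-4\pi ny}\gg y^{1-2\kappa}$. Taking $y=X^{\ve-1}$ and using the bound for $a(n)$, we get the assertion.

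For a nonzero cusp form, $\sum_{n\le X}|a(n)|^2\gg X^\kappa$ by Rankin and Selberg. By Cauchy's inequality it then suffices to know that
\begin{equation}\label{fourth}
\sum_{n\le X}|a(n)|^4\ll X^{2\kappa-1+\ve}.
\end{equation}
For $k=2$ this is clear, and for even $k>2$ it follows from Deligne's bound.

Let $k$ be odd. If $k=3$, subtract from $\theta$ its projection on the unary theta series; this changes only $O(\sqrt X)$ coefficients. We now have a nonzero sum of eigenforms of the $T(p^2)$, $p\nmid M$, with cuspidal Shimura lifts \cite{Sh,St}. Replace it by $\sum_{(n,M)=1}a(n_1n)q^n$, where $n_1$ divides a power of $M$ and is chosen so that the result is nonzero. This is again such a sum, and its eigenforms can be taken supported on integers prime to $M$.

Let $b(n)$ be the coefficients of one of them. The Hecke relations \cite{Sh}, Deligne's bound and Waldspurger's theorem \cite{W} give
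\[
|b(Dj^2)|^2\ll(Dj^2)^{\kappa-1+\ve}\,|L(\tfrac12,\pi\otimes\chi_D)|\qquad(D\text{ squarefree}),
\]
where $\pi$ comes from a fixed newform of weight $k-1$ and $\chi_D$ is the character of $\Q(\sqrt D)$. Heath-Brown's quadratic large sieve \cite{HB} and the approximate functional equation give $\sum_{D\le Y}|L(\frac12,\pi\otimes\chi_D)|^2\ll Y^{1+\ve}$. Hence \eqref{fourth} holds for the modified form, which is enough.
\end{proof}

Now let $k=3$. Write $\SO$ for the special orthogonal group of $Q$, and $\nu$ for the spinor norm. Fix $v\in\Q^3$ with $n=Q(v)>0$. Let $\chi=\prod\chi_p$ be the idele class character of $K=\Q(\sqrt{-n\det Q})$.

The group $\SO(\Q_p)$ acts transitively on $\Omega_p=\{y\in\Q_p^3:Q(y)=n\}$, and the spinor norms of the stabilizer of $v$ are the local norms from $K$. So we may define $\sigma_p:\Omega_p\to\{\pm1\}$ by $\sigma_p(hv)=\chi_p(\nu(h))$. Give $\Omega_p$ an invariant measure that is rational on compact open sets, with $\Omega_p\cap\Z_p^3$ of measure $1$ for almost all $p$. The next lemma combines a theorem of Kane and Kim with an argument going back to Kneser \cite{Kn}.

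\begin{lemma}
If $\theta\in U$, then there is $C>0$ such that for all rational $w>0$,
\[
a(w^2n)=C\prod_pI_p(w),\qquad\text{where}\quad I_p(w)=\int_{\Omega_p}\phi_p(wy)\sigma_p(y)\,dy .
\]
For each $w$, almost all the factors equal $1$.
\end{lemma}

\begin{proof}
Kane and Kim \cite[Theorem 1.2]{KK}, extending Schulze-Pillot \cite{SP}, proved the following about the theta series of a ternary lattice coset. Its weighted average over the proper genus is its Eisenstein part. Its weighted average over the proper spinor genus is the sum of its Eisenstein and unary parts.

Our $\phi$ is a linear combination of characteristic functions of lattice cosets. Put $\theta_h=\sum_y\phi(h^{-1}y)q^{Q(y)}$ for $h\in\SO(\A)$, and give $\SO(\Q)\backslash\SO(\A)$ total measure $1$. The genus average is $\int\theta_h\,dh$. The spinor genus average is $\sum_\psi\int\theta_h\,\psi(\nu(h))\,dh$, where $\psi$ runs over the idele class characters with $\psi^2=1$; only finitely many contribute. Since $\theta\in U$, we obtain
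\[
\theta=\sum_{\psi\ne1}\int_{\SO(\Q)\backslash\SO(\A)}\theta_h\,\psi(\nu(h))\,dh .
\]
Let $\SO_v$ be the stabilizer of $v$. By Witt's theorem, the coefficient of $q^{w^2n}$ in the last integral is
\[
\int_{\SO_v(\Q)\backslash\SO(\A)}\phi(wh^{-1}v)\,\psi(\nu(h))\,dh .
\]
This vanishes unless $\psi\circ\nu$ is trivial on $\SO_v(\A)$, that is, unless $\psi=\chi$. For $\psi=\chi$ it is a constant times an integral over $\SO_v(\A)\backslash\SO(\A)$, which factors as stated.
\end{proof}

We return to $F$ and $\Lambda$, and put $Q(y)=\sum A_iy_i^2$ and $\beta=(\beta_1,\ldots,\beta_k)$. For a prime $\ell$ define
\[
\theta_\ell=\sum_{x\in\Z^k}e(\Lambda(x)/\ell)\,q^{Q(x+\beta)}=q^{Q(\beta)}\sum_{x\in\Z^k}e(\Lambda(x)/\ell)\,q^{F(x)} .
\]
This series has the shape \eqref{theta}. Its coefficient of $q^{Q(\beta)}$ is $\prod_{\beta_i=1/2}(1+e(-\lambda_i/\ell))$, so $\theta_\ell\ne0$ for odd $\ell$.

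\begin{lemma}
If $k=3$ and $\ell$ is odd, then $\theta_\ell\notin U$.
\end{lemma}

\begin{proof}
Suppose that $\theta_\ell\in U$. Let $|\cdot|$ be the $\ell$-adic absolute value. Write $f_i(x)=A_ix^2+B_ix$, so that $A_i,B_i\in\Z_\ell$, and set
\[
g_i(s)=\int_{\Z_\ell}e_\ell\bigl(sf_i(x)+\lambda_ix/\ell\bigr)\,dx\qquad(s\in\Q_\ell).
\]
For $s\in\Z[1/\ell]$, the product $g_1(s)g_2(s)g_3(s)$ is the mean value of $e(sF+\Lambda/\ell)$ on $\Z^3$. This mean value is a nonzero multiple of $\lim_{y\to0}y^{3/2}\theta_\ell(s+iy)$, which is $0$ for a cusp form. As $g_i(s)$ depends only on $s$ mod $\Z_\ell$, we have $g_1g_2g_3=0$ on $\Q_\ell$.

By the evaluation of Gauss sums, $g_i(s)\ne0$ if and only if $|sB_i+\lambda_i/\ell|\le\max(1,|sA_i|)$. If $|A_i|<|B_i|$, the support of $g_i$ is therefore a disc of radius $1/|B_i|$. Otherwise it is $\Q_\ell$ or the complement of the disc $|s|\le1/|A_i|$. At least one support must be a disc.

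If two supports are disjoint discs, number them $1$ and $2$ with $|B_1|\ge|B_2|$. If not, the supports that are discs are nested; let that of $g_1$ be the smallest. It is covered by the concentric discs omitted from the other supports, so it lies in one of them, say the one for $g_2$. In both cases
\begin{equation}\label{two}
|A_1|<|B_1|,\qquad |A_2|\le|B_1|,\qquad |B_2|\le|B_1|,\qquad g_1g_2=0 .
\end{equation}

By \eqref{two}, $f_1$ maps $\Z_\ell$ bijectively onto $B_1\Z_\ell$, multiplying distances by $|B_1|$, and $f_2(\Z_\ell)\subseteq B_1\Z_\ell$. Hence the curve
\[
\mathcal C_b=\{(x_1,x_2)\in\Z_\ell^2:\ f_1(x_1)+f_2(x_2)=b\}
\]
is a graph over $x_2\in\Z_\ell$ if $b\in B_1\Z_\ell$, and is empty otherwise. The locally constant function
\[
b\longmapsto\int_{\mathcal C_b}e_\ell\bigl((\lambda_1x_1+\lambda_2x_2)/\ell\bigr)\,dx_2
\]
has Fourier transform $|B_1|g_1g_2=0$. Thus it vanishes identically.

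Next put $y=x+\beta$ and $z^\pm=y_1\pm\delta y_2$, where $\delta^2=-A_2/A_1$. Then $z^+z^-$ is constant on $\mathcal C_b$. By \eqref{two} we have $|y_1|=|B_1/A_1|>\max(1,|\delta|)$. Take two points of $\mathcal C_b$, and choose the sign of $\delta$ so that $|z^+|\ge|y_1|$ at the first. The two values of $z^+$ differ by at most $\max(1,|\delta|)$, so their ratio $\rho$ satisfies $|\rho-1|<1$.

The rotation $z^\pm\mapsto\rho^{\pm1}z^\pm$ carries one point to the other. It is defined over $\Q_\ell$, because $\rho\in\Q_\ell$ if $\delta\in\Q_\ell$, and $\rho$ has norm $1$ otherwise. The square root of $\rho$ near $1$ has the same property. So this rotation is a square in $\SO(\Q_\ell)$, and its spinor norm is trivial.

Now apply Lemma 2 with any $v$ and $w=1$. On the support of $\phi_\ell$, the invariant measure on $\Omega_\ell$ is a constant times $dx_2\,dx_3/|f_1'(x_1)|=dx_2\,dx_3/|B_1|$. For fixed $x_3$ we integrate over some $\mathcal C_b$. There $\sigma_\ell$ is constant and $\phi_\ell$ has integral zero. Hence $I_\ell(1)=0$ for every $v$. It follows that $\theta_\ell=0$, a contradiction.
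\end{proof}

\begin{proof}[Proof of Theorem 1]
(i) Let $\ell$ be an odd prime dividing $m$. If $n$ is balanced, then the coefficient of $q^{n+Q(\beta)}$ in $\theta_\ell$ vanishes. Now apply Lemmas 1 and 3.

(ii) The first assertion follows from the symmetry $t_{-1-x}=t_x$. By Jacobi's triple product identity, the factors of $\Theta$ belonging to the various terms are as follows:
\begin{gather*}
\xs:\ \frac{E_2^5}{E_1^2E_4^2},\qquad \xs^*:\ \frac{E_1^2}{E_2},\qquad \xt:\ \frac{2E_2^2}{E_1},\qquad
\xh^*:\ \frac{E_1E_4}{E_2},\qquad \xp^*:\ E_1,\\
\xp:\ \frac{E_2E_3^2}{E_1E_6},\qquad \xo:\ \frac{E_2^2E_3E_{12}}{E_1E_4E_6},\qquad
\xo^*:\ \frac{E_1E_6^2}{E_2E_3},\qquad \xu+\xv:\ \frac{E_2^2E_8^2}{E_1E_4}.
\end{gather*}
A multiplier $a$ in front of a term replaces $q$ by $q^a$. Also $J(-q)=E_2^9/(E_1E_4)^3$ and $G(-q)=E_1^2E_4^2/E_2$. Multiplying out gives the column $\Theta$ of Table 1.

(iii) No starred term has $\beta_i=1/2$, so $\theta_2\ne0$. By Lemma 1 we may assume that $k=3$ and $\theta_2\in U$. Put $\alpha_i=1/2$ if $f_i$ is starred, and $\alpha_i=0$ otherwise. By Poisson summation, $\tau^{-3/2}\theta_2(-1/(4\tau))$ is a nonzero constant times
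\begin{equation}\label{dual}
\prod_{i=1}^3\ \sum_{y\in\Z+\alpha_i}e(\beta_iy)\,q^{y^2/A_i}.
\end{equation}
So \eqref{dual} lies in $U$. Up to a nonzero constant and a power of $q$, its $i$th factor is $\Phi_c[1/A_i]$ if $f_i$ is unstarred and $\Psi_{c-1}[2/A_i]$ if $f_i$ is starred, where $c=2\cos2\pi\beta_i$. By Theorem 2, these three blocks form a triple of Table 1 up to scaling.

Each block determines its term, apart from the ambiguity $\Phi_{-2}[4r]=\Phi_0[r]$, which is that between $\xt$ and $\xh$. Explicitly, a block of step $r$ corresponds to $1/r$ times the term below it:
\[
\begin{array}{cccccccccc}
\Phi_2&\Phi_{-2}&\Phi_1&\Phi_{-1}&\Phi_{\sqrt2}&\Phi_{-\sqrt2}&\Psi_1&\Psi_{-1}&\Psi_{-2}&E\\[2pt]
\xs&2\xt&\frac23\xp&\frac13\xo&\frac14\xu&\frac14\xv&2\xs^*&\xh^*&\frac23\xo^*&4\xp^*
\end{array}
\]
This turns the column $P$ of Table 1 into the column $F$.
\end{proof}

\section{Proof of Theorem 2}

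Define the \emph{mass} of the blocks $\Phi_c[r]$, $E[r]$, $\Psi_d[r]$ to be $0$, $r/3$, $r$ respectively. Let $W$ be the total mass of the blocks of $P$. Up to a nonzero constant,
\begin{equation}\label{P}
q^{W/8}P=\sum_{y\in\Z^k+\alpha}e(\beta\cdot y)\,q^{Q(y)}
\end{equation}
for some diagonal form $Q$, some $\beta\in\Q^k$ and some $\alpha\in\{0,\frac12\}^k$ with $Q(\alpha)=W/8$. By the triple product identity this function has no zero in the upper half-plane.

\begin{lemma}
If $f\in U$ has no zero in the upper half-plane, then $f\in U_t$ for some $t$.
\end{lemma}

\begin{proof}
Write $f=\sum_tf_t$ with $f_t\in U_t$, and choose $t$ with $f_t\ne0$. For $\gamma\in\mathrm{SL}_2(\Z)$, the summands of $f|\gamma$ again lie in distinct spaces $U_t$, so no two of them share an exponent. Hence $f_t$ vanishes at every cusp to at least the same order as $f$. A power of $f_t/f$ is therefore a modular function without poles, and so $f_t/f$ is constant.
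\end{proof}

\begin{lemma}
If $k=3$ and $q^{W/8}P\in U$, then $W>0$ and every exponent of $P$ lies in
\[
T=\{n:\ 8n/W+1\text{ is the square of a positive integer}\}.
\]
\end{lemma}

\begin{proof}
We have $W>0$ because \eqref{P} is a cusp form. By Lemma 4 its exponents have the form $w^2W/8$ with rational $w\ge1$. Apply Lemma 2 with $v=\alpha$, where $\phi_p(y)=e_p(\beta\cdot y)$ on $\Z_p^3+\alpha$ and $\phi_p=0$ elsewhere.

Since $2\alpha\in\Z^3$, the set $\Z_p^3+\alpha$ is stable under each $u\in\Z_p^\times$. Hence $I_p(uw)$ is the image of $I_p(w)$ under the automorphism that raises $p$-power roots of unity to the $u$th power. So the vanishing of $I_p(w)$ depends only on $\operatorname{ord}_pw$.

Suppose that $w=a/b$, in lowest terms, occurs. At each prime, $1/b$ has the same order as $1$ or as $w$. Thus $I_p(1/b)\ne0$ for all $p$, and $1/b$ occurs as well. This forces $b=1$.
\end{proof}

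Every block begins $1+xq^r+\cdots$ with $x$ real and nonzero, and $E=1-q-q^2+q^5+q^7-\cdots$. The parameters $c$ and $d$ are algebraic integers, all of whose conjugates lie in $[-2,2]$ and $(-3,1]$ respectively. Say that two blocks \emph{cancel} if they have the same step and opposite $x$. We shall use the following fact.
\begin{itemize}
\item[$(*)$] The least positive exponent of a product of two blocks is the smaller step if they do not cancel, and twice the common step if they do.
\end{itemize}
Indeed, if blocks of step $1$ satisfy $\sum x_i=0$, then the coefficient of $q^2$ in their product is at most $-\frac12\sum x_i^2<0$.

\begin{proof}[Proof of Theorem 2]
For the triples of Table 1 we have $q^{W/8}P\in U$, by Theorem 1(ii) and the transformation \eqref{dual}. This gives the first assertion. By Lemmas 1 and 5, it remains to show that any triple of blocks with $W>0$, whose product has all its exponents in $T$, is in the table.

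The triple product identity gives
\begin{equation}\label{red}
\Phi_c\Phi_{-c}=\Phi_{-2}[2]\,\Phi_{2-c^2}[2],\qquad
\Psi_1\Psi_{-1}=\Phi_{-2}[2]\,\Psi_1[2],\qquad
E\,\Psi_1=E[2]\,E[2].
\end{equation}
Apply these from left to right, with any scaling, as long as possible. Neither $P$ nor $W$ changes. The process stops, for the following reason. The least step is bounded by the least positive exponent of $P$. So in an infinite process one block would eventually stay fixed while the other two steps tend to infinity, contrary to $(*)$.

Suppose first that the triple is \emph{reduced}, that is, no left side of \eqref{red} occurs in it. If $\Psi_d$ and $\Psi_{-d}$ are both blocks, then all conjugates of $d$ lie in $[-1,1]$, so $d=\pm1$. Hence the only cancelling pairs that can occur are, up to scaling, $E\Phi_1$ and $\Psi_d\Phi_{-d}$. Scale so that the least step is $1$. Then $W\ge1/3$, and
\begin{equation}\label{W}
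1\in T\iff W\in\{\tfrac13,\tfrac8{15},1,\tfrac83\},\qquad
2\in T\iff W\in\{\tfrac13,\tfrac{16}{35},\tfrac23,\tfrac{16}{15},2,\tfrac{16}3\}.
\end{equation}
Write $P_n$ for the coefficient of $q^n$ in $P$, and likewise for the series $R$ and $S$ below. We repeatedly use that $P_n=0$ for $n\notin T$.

\medskip
\emph{Case} 1. All three steps equal $1$.

As noted after $(*)$, $P_1$ and $P_2$ are not both zero. Also $3W\in\Z$ and $W\le 3$, and $W\ne8/3$. So $W\in\{\frac13,\frac23,1,2\}$ by \eqref{W}. With $g=c+c'$ and $h=cc'\ne0$ we have
\[
\Phi_c\Phi_{c'}=1+gq+hq^2+(g^2-2h-4)q^4+g(h-2)q^5+O(q^8).
\]

If $W=1/3$, then $P=E\Phi_c\Phi_{c'}$. From $P_3=P_4=0$ we get $h=-g$ and $g^2+3g-4=0$. For $g=1$ we find $P_6=5$, which is impossible. For $g=-4$ we get row 1.

If $W=2/3$, then $P=EE\Phi_c$, and $P_1=0$ gives row 2.

If $W=1$, then $P=EEE$ (row 3) or $P=\Psi_d\Phi_c\Phi_{c'}$. In the latter case $P_2=P_4=P_5=0$ yield
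\[
h=-dg,\qquad g^2+(2d+d_2)g=4,\qquad dg=-2(1+dd_2).
\]
Eliminating $g$, we obtain $(d-1)^2(d+1)(d+2)(d^2-d+1)=0$. The values $d=1,-1,-2$ give rows 4, 5, 6.

If $W=2$, then $P=\Psi_d\Psi_{d'}\Phi_c$, and $P_1=0$ gives $c=-d-d'$. Both
\[
P_3=-(d+d'+2)(d-1)(d'-1)\qquad\text{and}\qquad P_4=c^2-2-dd_2-d'd_2'
\]
must vanish. If, say, $d'=1$, then $P_4=-(d-1)^2(d+2)$, and we get rows 7 and 8. If $d+d'=-2$, then $P_4=4(d+1)^2$, and we get row 9.

\medskip
\emph{Case} 2. Exactly two steps equal $1$.

Let $R$ be the product of these two blocks, and let $B=1+yq^r+\cdots$ with $r>1$ be the third. We have
\begin{align*}
E\Phi_c&=1+(c-1)q-(c+1)q^2-cq^3+(c^2-2)q^4+\cdots,\\
E\Psi_d&=1+(d-1)q-(d+1)q^2+\cdots,\\
\Psi_d\Phi_c&=1+(c+d)q+cdq^2+d_2q^3+(cd_2+c^2-2)q^4+d(c^2-2)q^5+\cdots.
\end{align*}

(a) Let $W=1/3$. Then $P=E\Phi_c\Phi_{c'}[r]$, and $P_3=0$ forces $r\in\{2,3\}$. If $r=3$, then $P_3=P_4=0$ give $2c^2-c-2=0$, so $c$ is not an algebraic integer. If $r=2$, they give $c^3-2c^2-3c+2=0$; this cubic is irreducible and has a root greater than $2$. Both are impossible, so from now on $W>1/3$.

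(b) Let $R=E\Phi_1=1-2q^2-q^3-\cdots$. Then $B$ has positive mass, so $y\le1$ and $P_2\ne0$. Hence $W\in\{\frac{16}{15},2,\frac{16}3\}$, and $3\notin T$. Now $P_3=0$ forces $B=\Psi_1[3]$, whence $W=10/3$, a contradiction.

(c) Let $R=\Psi_d\Phi_{-d}=1-d^2q^2+d_2q^3-(d^3-d+2)q^4+\cdots$. If $r=2$, then $W\in\{1,\frac53,3\}$, so $2,4\notin T$. But $P_2=0$ gives $y=d^2$, and then $P_4=-(d^4+d^3-d+2)<0$.

If $r\ne2$, then $2\in T$. So $W\in\{2,\frac{16}3\}$, and $B$ is $E[3]$, $E[13]$ or $\Psi_{d'}[13/3]$. Here $4\notin T$ and $P_4=-(d^3-d+2)$. This cubic is irreducible with non-real roots, so $P_4\ne0$. Thus (c) cannot occur.

(d) In the remaining cases the blocks of $R$ do not cancel. So $W\in\{\frac8{15},1,\frac83\}$ and $P_2=0$.

If $r\ne2$, then $R_2=0$, so $R$ is $E\Phi_{-1}$ or $E\Psi_{-1}$. In both cases the masses force $W=8/3$. In the first, $B$ is $E[7]$ or $\Psi_d[7/3]$, and $P_3=1$, which is impossible. In the second, $B$ is $E[4]$ or $\Psi_d[4/3]$. As $4/3\notin T$, we get row 10.

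If $r=2$, the masses leave four possibilities:
\[
E\Phi_cE[2],\qquad EE\Psi_d[2],\qquad \Psi_d\Psi_{d'}E[2],\qquad \Psi_d\Phi_c\Phi_{c'}[2].
\]
In the first two, $P_2=0$ gives rows 11 and 12. In the third, $P_2=P_3=0$ give $dd'=1$ and $d^2+d'^2=2$, hence rows 13 and 14. In the fourth, $P_2=P_4=P_5=0$ give
\[
c'=-cd,\qquad cd_2=c^2-2,\qquad c^2d^2=2(c^2-2).
\]
So all conjugates of $c^2-3$ lie in $(-1,1]$, and $c^2\in\{3,4\}$. Since $d^2\ne2/3$, we have $c^2=4$ and $d=\pm1$. This gives rows 15 and 16.

\medskip
\emph{Case} 3. Exactly one step equals $1$.

Let $B=1+xq+\cdots$ be this block, and let $R$ be the product of the other two. As $P_1\ne0$, we have $W\in\{\frac13,\frac8{15},1,\frac83\}$.

(a) Suppose that $B$ carries all the mass. Then $B=E$ with $W=1/3$, or $B=\Psi_d$ with $W=1$. Write $R=\Phi_c[a]\Phi_{c'}[a']=1+yq^a+\cdots$, where $1<a\le a'$ and $y\ne0$. The exponents of $B$ lie in $T$, hence so do those of $B(R-1)$.

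Thus $8a/W+1=j^2$ with an integer $j>5$ or $j>3$ respectively. Then $j^2+24$, respectively $j^2+8$, is not a square, so $a+1\notin T$. This forces $a'=a+1$ and $c'=-xy$. The coefficient of $q^{a+2}$ in $B(R-1)$ is now $-2y$, respectively $-d^2y$. So $j^2+48$, respectively $j^2+16$, is a square. This leaves only $B=E$, $j=11$, $a=5$. But then $P_8=-y$, while $8\notin T$.

(b) Let $W=8/15$. The masses force $P=\Phi_cE[8/5]\Phi_{c'}[a]$. From $P_{13/5}=0$ we get $a=13/5$ or $(a,c')=(8/5,1)$. Then $P_{18/5}=cc'$ or $P_{24/5}=-1$ respectively, and both are impossible.

(c) Let $W=1$, with $B$ not of the form $\Psi_d$. If $B=E$, then $R=E[2]\Phi_c[a]$. Here $P_2=0$ gives $a=c=2$, and then $P_4=-4$, which is impossible. So $B=\Phi_c$. We cannot have $R=E[r]E[3-r]$ with $1<r\le3/2$, since $r\notin T$. Hence $P=S\,\Phi_{c'}[a]$, where
\begin{align*}
S=\Phi_cE[3]={}&1+cq-q^3+(c^2-c-2)q^4-q^6-(c^2+c-2)q^7\\
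&+(c^3-3c)q^9-(c^2-2)q^{10}-(c^3-3c)q^{12}+\cdots.
\end{align*}
The number $a$ is an exponent of $P$ or of $S$, so $a\ge15/8$ and $4a>7$. Since $S_4+S_7=-2c\ne0$ and $P_4=P_7=0$, we must have $a\in\{3,4,6,7\}$.

If $a$ is $4$ or $7$, then $P_{a+1}=cc'\ne0$. If $a=3$, then $P_4=P_7=0$ give $c'^2-c'+2=0$. If $a=6$, then $P_9+P_{12}=-2c'\ne0$. All of these are impossible.

(d) Let $W=8/3$. Then $P=1+xq+yq^{8/3}+O(q^5)$. If $y\ne0$, the series $\log P$ contains the exponents $8/3$, $11/3$ and $14/3$. Each must be an integer multiple of one of the two steps of $R$. But no two of them are integer multiples of the same $r>1$. Hence $y=0$, and
\[
R=(1+xq)/B+O(q^5).
\]

If $B=E$, then $R=1+q^2+q^3+\cdots$. By $(*)$ its steps are $2$ and $3$, so it cannot have mass $7/3$.

If $B=\Psi_d$, then $R=1-d_2q^3+dd_2q^4+O(q^5)$ has mass $5/3$. A cancelling pair of step $5/3$ would give $R$ the exponent $10/3$. So, by $(*)$, both steps are at least $3$, and $R=E[5]\Phi_c[a]$. This cannot contain both $q^3$ and $q^4$. Hence $d_2=0$, $a\ge5$, and
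\[
\Psi_dE[5]=1+dq-q^5-2dq^6-2q^{10}+\cdots.
\]
From $P_6=0$ we get $a=6$ or $(a,c)=(5,2)$. Then $P_7=cd$ or $P_{10}=-4$ respectively, and both are impossible.

If $B=\Phi_c$, then $R=1-(c^2-2)q^4+O(q^5)$ has mass $8/3$. A cancelling pair of step $8/3$ would give $P$ the exponent $16/3\notin T$. So both steps are at least $4$. If $R=E[4]E[4]$, then $c=\pm2$, and we get rows 17 and 18. Otherwise $R=E[8]\Phi_{c'}[a]$, and
\[
\Phi_cE[8]=1+cq+(c^2-2)q^4-q^8+(c^3-4c)q^9+\cdots,
\]
where the coefficient of $q^{17}$ is $2c-c^3$. If $c^2=2$, then $P_9=0$ and $|c'|\le2$ force $(a,c')=(8,2)$; but then $P_{17}=-4c$, which is impossible. So $c^2\ne2$, $a=4$ and $c'=2-c^2$. Now $P_9=0$ gives $c=\pm2$, hence rows 19 and 20.

\medskip
Thus the reduced triples are rows 1--20. All other triples arise from them by reading \eqref{red} from right to left. Up to scaling, the right sides of \eqref{red} are the pairs
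\[
\Phi_{-2}\Phi_{c'}\ \ (c'\ne0,2),\qquad \Phi_{-2}\Phi_{-2}[4],\qquad \Phi_{-2}\Psi_1,\qquad EE .
\]
They occur in rows 1, 2, 3, 4 (in two ways), 6, 7, 12, 17, 18 and 20, and produce rows 21--31 in this order. None of them occurs in rows 21--31. This completes the proof.
\end{proof}

\section{A conjecture and related discussion}

Theorem 1 settles every modulus except $m=4,8,16,\ldots$. For these moduli, Theorem 2 applied to each character mod $m$ settles the mixed sums of squares and triangular numbers. We have not settled the other sums.

Further examples do occur. Take $F=x(2x+1)+y(2y+1)+2t_z$, $\Lambda=x-y+z$ and $m=4$. Then $\sum(-1)^{\Lambda}q^F=0$, and the triple product identity gives $\sum i^{\Lambda}q^F=(1-i)J(q^4)$. So $n$ is balanced unless $n/4$ is a triangular number. We expect that no new series appears for any character.

\begin{conjecture}
Let $k=3$ and $m\ge2$. If $\sum_xe(\Lambda(x)/m)q^{F(x)}$ has $O(X^{1-\delta})$ nonzero coefficients up to $X$ for some $\delta>0$, then it is a constant multiple of $J(\zeta q^r)$, $G(\zeta q^r)$ or $H(\zeta q^r)$ for some root of unity $\zeta$ and some positive integer $r$.
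\end{conjecture}

By Theorem 1 this holds when $m$ is prime. One may also ask for the analogue of Theorem 1 for ternary polynomials with cross terms. Lemma 4 need not apply to them, since their theta series may vanish in the upper half-plane.

\end{document}
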